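\documentclass[12pt,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Partition Function of the Potts Model on Klein Bottle Lattice Strips of Arbitrary Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the Potts model partition function $Z(G,q,v)$ on Klein bottle strips of every width, for arbitrary $q$ and $v$. We prove that $Z$ is a sum of reflection traces of the level-$d$ transfer matrices, and we give all of the coefficients in closed form. With $q=4\cos^2\phi$, they are $-\sin d\phi/\sin\phi$ for odd $d\ge3$, and $\cos3\phi\,\sin d\phi/\sin\phi$ and $\sin3\phi\,\cos d\phi/\sin\phi$ for even $d\ge2$. Such coefficients had previously been obtained case by case for narrow strips. We also explain why eigenvalues of the toroidal strip drop out, show that triangular-lattice transfer matrices of even width are singular, and prove two eigenvalue conjectures of Chang and Shrock. Finally, assuming the standard conformal description of the critical point, we derive the universal Klein bottle partition function and a closed formula for the Klein bottle entropy for $0<q\le4$. These reproduce the known results at $q=1,2,3,4$.
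\end{abstract}

\maketitle

\section{Introduction}

In the $q$-state Potts model \cite{potts,wu}, each vertex $i$ of a graph $G=(V,E)$ carries a spin $\sigma_i\in\{1,\dots,q\}$, and an edge has energy $-J$ when the spins at its ends agree. In terms of $v=e^{J/k_BT}-1$, the partition function is \cite{fk}
\beq
Z(G,q,v)=\sum_{\{\sigma_i\}}\prod_{\langle ij\rangle}(1+v\delta_{\sigma_i\sigma_j})
=\sum_{E'\subseteq E}q^{k(E')}v^{|E'|} \ ,
\label{cluster}
\eeq
where $k(E')$ counts the components of $(V,E')$. The last expression defines the model for all complex $q$ and $v$. At $v=-1$ it is the chromatic polynomial. For connected $G$ it equals $(x-1)(y-1)^{|V|}$ times the Tutte polynomial, with
\beq
x=1+\frac{q}{v} \ , \qquad y=1+v \ .
\eeq

We consider strips of the square ($sq$), triangular ($tri$) and honeycomb ($hc$) lattices that are periodic in the transverse direction. A strip has width $L_y\equiv L$ and consists of $m$ identical slices, so that its length is $L_x=m$ for $sq$ and $tri$, and $L_x=2m$ for $hc$. Gluing the last column to the first gives a torus. Gluing them after a reflection $\rho$ gives a Klein bottle. For even $L$ there are two kinds of reflection: $\rho_v$ fixes two vertices and $\rho_e$ fixes none. For the honeycomb lattice, $L$ is even and $\rho=\rho_e$.

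Our main result is the Klein bottle partition function at every width. Put
\beq
q=4\cos^2\phi \ , \qquad u_k=\frac{\sin(k+1)\phi}{\sin\phi} \ , \qquad \sqrt q\,u_k=u_{k+1}+u_{k-1} \ .
\label{urec}
\eeq
For even $k$, $u_k$ is a polynomial in $q$; for example, $u_{-2}=-1$, $u_0=1$, $u_2=q-1$ and $u_4=q^2-3q+1$. We prove that
\beq
Z(\Lambda,L_y\times L_x,Kb.,q,v)=\sum_{d=0}^{L}\sum_{z}b^{(d,z)}\,\Tr\big[R\,(T_{d,z})^m\big] \ .
\label{main}
\eeq
Here $\Lambda$ is the lattice, $T_{d,z}$ is the transfer matrix at level $d$ and twist $z$, and $R$ represents the reflection. The twist takes the value $z=+$, and also $z=-$ when $d\ge2$ is even. The coefficients are
\beq
\begin{aligned}
b^{(0,+)}&=1 \ , \qquad b^{(1,+)}=q-1 \ ,\\
b^{(d,+)}&=-u_{d-1} && \text{for odd } d\ge3 \ ,\\
b^{(d,\pm)}&=\tfrac12\,(u_{d+2}\pm u_{d-4}) && \text{for even } d\ge2 \ .
\end{aligned}
\label{coef}
\eeq
They do not depend on the lattice, the width or the couplings.

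Let us review the earlier work. For cyclic strips the coefficient at level $d$ is $c^{(d)}=u_{2d}$ \cite{saleur,cf}. Chang and Shrock \cite{cs} constructed the transfer matrices for toroidal strips, found the sum of the coefficients at each level, and gave determinants for the square and honeycomb lattices. Richard and Jacobsen \cite{rj} then derived the individual toroidal coefficients for all $d$, confirming a continuum formula of Read and Saleur \cite{rs,dsz}. Their $S_q$ content was determined in Ref.~\cite{jrs}.

Much less is known for the Klein bottle. Strips of small width were solved in Refs.~\cite{tk,tor4,s3a,cs}. From calculations with $L\le4$, Ref.~\cite{cs} recorded how the coefficients with $d\le3$ change when the torus is replaced by a Klein bottle, and noted that many of them become zero. The Ising case has been solved for all sizes \cite{luwu,cp}. We know of no earlier formula for general $d$ and $q$.

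At the critical point the Klein bottle defines a universal entropy $\ln g$, introduced by Tu \cite{tu} and used in numerical studies of Potts transitions \cite{tang,wy}. Its values at $q=2,3,4$ follow from rational conformal field theory. We obtain from eq.~(\ref{main}) the formula
\beq
g(q)=\frac{\sin^2(3\phi/2)}{\sqrt2\,\beta\sin\phi}\,\cot\frac{\phi}{2\beta^2} \ , \qquad \beta^2=1-\frac{\phi}{\pi} \ ,
\label{gq}
\eeq
for $0<q\le4$, with $0\le\phi<\pi/2$ and the value at $q=4$ taken as a limit. The lattice results in Sections \ref{method}--\ref{examples} are proved without assumptions. The derivation of eq.~(\ref{gq}) in Section \ref{critical} also uses the standard conformal description of the critical point, which we assume.

\section{Transfer Matrix Method}
\label{method}

We use the connectivity bases of Refs.~\cite{cs,rj}, written in the language of annular diagrams \cite{gl}.

Place $n$ input points, labelled by $\Z_n$, on the inner boundary of an annulus, and $n'$ output points, labelled by $\Z_{n'}$, on the outer boundary. A \emph{diagram} from $n$ to $n'$ is a set partition of these points whose blocks can be drawn as disjoint connected graphs in the annulus. It is \emph{direct} if the labels increase in the same sense on the two boundaries, and \emph{reversing} if they increase in opposite senses. A \emph{through block} is a block that contains both an input and an output.

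The product $aa'$ is formed by gluing the outputs of $a'$ to the inputs of $a$ and erasing the glued points. Each component that is lost in this way gives a factor $q$. The product is associative, and it has no more through blocks than either factor. For a diagram $w$ from $n$ to $n$, identify input $i$ with output $i$ for all $i$, and set
\beq
\langle w\rangle=q^{\,\text{number of resulting components}} \ .
\eeq
We extend this linearly.

A graph drawn in the annulus, with $L$ vertices on each boundary, defines a linear combination of direct diagrams. Each edge subset contributes the partition that it induces on the boundary vertices, with a factor $v$ for each edge and a factor $q$ for each component that avoids the boundary. Let $T$ be this combination for one slice. If $J_i$ joins the vertices $i$ and $i+1$, and $D_i$ detaches the vertex $i$, then
\beq
T_{sq}=VH \ , \qquad V=\prod_{i}(v+D_i) \ , \qquad H=\prod_i(1+vJ_i) \ .
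\eeq
Similarly $T_{hc}=VH_2VH_1$, where $H_1$ and $H_2$ contain the factors of $H$ with odd and even $i$. For the triangular lattice, $V$ is replaced by the layer of edges that join each old vertex $i$ to the new vertices $i$ and $i+1$. By eq.~(\ref{cluster}),
\beq
Z(\Lambda,L_y\times L_x,Kb.,q,v)=\langle\rho\,T^m\rangle \ ,
\label{closure}
\eeq
where $\rho$ is regarded as a reversing diagram.

The level-$d$ space $W_{n,d}$ is spanned by the direct diagrams from $d$ to $n$ with $d$ through blocks. Such a \emph{state} $s$ is a non-crossing partition of $n$ vertices with $d$ marked blocks, labelled in cyclic order by $\Z_d$. A direct diagram $a$ acts by $s\mapsto as$, the result being zero if fewer than $d$ through blocks remain. (The matrices of Ref.~\cite{cs} allow all $d!$ labellings, and for $d\ge1$ consist of $(d-1)!$ copies of ours.)

Let $C$ be the rotation $j\mapsto j+1$ of the labels. The map $s\mapsto sC$ commutes with the action of direct diagrams. Its eigenspaces $W_{n,d,z}$, with $z^d=1$, are the twist sectors, and $T_{d,z}$ denotes the restriction of $T$ to $W_{L,d,z}$. For $d=0,1$ there is only the sector $z=1$.

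A reversing diagram $w$ reverses the cyclic order of the labels. We therefore let it act by
\beq
s\mapsto w\,s\,r \ , \qquad r:\ j\mapsto -j \ ,
\label{action}
\eeq
where $r$ is trivial for $d=0$. Since $rCr=C^{-1}$, this sends twist $z$ to twist $1/z$, so that only $z=\pm1$ can contribute to a trace. We write $K_{d,\pm}(w)$ for the trace of (\ref{action}) on $W_{n,d,\pm1}$, and $R$ for the action of $\rho$. Then $R^2=1$ and $K_{d,z}(\rho T^m)=\Tr[R(T_{d,z})^m]$.

\section{Coefficients for Klein Bottle Strips}
\label{coefficients}

For every $n$ and every reversing diagram $w$ from $n$ to $n$, we claim that
\beq
\langle w\rangle=\sum_{d=0}^{n}\sum_z b^{(d,z)}K_{d,z}(w) \ ,
\label{identity}
\eeq
with the coefficients (\ref{coef}). Equation (\ref{main}) follows by linearity from eq.~(\ref{closure}). Since (\ref{identity}) holds diagram by diagram, it applies to any graph obtained by gluing an annular graph with a reflection, with arbitrary edge-dependent couplings.

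The proof has two steps. We first reduce to the case in which $w$ is a reflection, a standard device for characters of diagram algebras \cite{halverson}. The identity then becomes a sum rule of the kind used in Ref.~\cite{cf}, which we prove by folding the states along the axis of the reflection.

\subsection{Reduction to reflections}

We use induction on $n$. For $n=0$ both sides of (\ref{identity}) equal 1. Suppose that $w$ has $t<n$ through blocks. These are disjoint and cross the annulus, so they meet the two boundaries in the same cyclic order. Number them by $\Z_t$ in the sense of the output labels, and choose one input and one output in each.

Erasing all inputs of $w$ except the chosen ones gives a direct diagram $a$ from $t$ to $n$. Erasing instead all outputs except the chosen ones gives a reversing diagram $a'$ from $n$ to $t$. Then $w=aa'$. The opposite product is $a'a=q^\ell w'$, where $\ell\ge0$ and $w'$ is a reversing diagram from $t$ to $t$.

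Closing $aa'$ and closing $a'a$ produce the same graph, so $\langle w\rangle=q^\ell\langle w'\rangle$. The maps $s\mapsto as$ and $s\mapsto a'sr$ go back and forth between $W_{t,d,\pm1}$ and $W_{n,d,\pm1}$. Cyclicity of the trace gives $K_{d,\pm}(w)=q^\ell K_{d,\pm}(w')$, which is zero for $d>t$. Thus (\ref{identity}) for $w$ follows from (\ref{identity}) for $w'$.

If $t=n$, then $w$ is a bijection that reverses the cyclic order, that is, a reflection.

\subsection{Sum rule for a reflection}

Let $\rho$ be a reflection of $n\ge1$ vertices with $\nu\in\{0,1,2\}$ fixed vertices. Then $\langle\rho\rangle=q^{(n+\nu)/2}$.

Each \emph{unlabelled} state gives one basis vector $\sum_j z^{j}sC^j$ of the sector $z=\pm1$, where $s$ is any of its labellings. Only states invariant under $\rho$ contribute to the trace. For such a state, $\rho$ acts on the labels as $j\mapsto e-j$ for some $e$, so $\rho s r=sC^e$ and the contribution is $z^e$. For even $d\ge2$, $e$ is even if $\rho$ fixes two marked blocks and odd if it fixes none. Hence the right side of (\ref{identity}) is a sum over invariant unlabelled states, with weights
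\beq
\begin{cases}
1 & d=0 \ ,\\
q-1 & d=1 \ ,\\
-u_{d-1} & d\ge3 \text{ odd} \ ,\\
u_{d+2} & d\ge2 \text{ even, two marked blocks fixed} \ ,\\
u_{d-4} & d\ge2 \text{ even, no marked block fixed} \ .
\end{cases}
\label{weights}
\eeq

To list these states we use the loop representation. Put a point on each side of every vertex, thicken and shade the blocks, and draw their boundaries. A non-crossing partition becomes a system of non-crossing arcs that pair the $2n$ points in a disc.

For $d\ge2$, each marked block has one gap that contains all the other marked blocks. We replace the arc across this gap by two lines running to the inner boundary of the annulus. This identifies the unlabelled level-$d$ states with the non-crossing systems of arcs and $2d$ such lines. The marked blocks are the shaded sectors between successive lines.

The axis of $\rho$ has $n$ points on each side. In an invariant system, an arc that joins the two sides is its own mirror image, since otherwise the two would cross. One half of the system is therefore a \emph{half-pattern}: a set of non-crossing arcs on $n$ points in a row, with $k\equiv n \pmod 2$ loose ends that no arc encloses. The number of half-patterns is the ballot number
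\beq
B(n,k)=\binom{n}{(n-k)/2}-\binom{n}{(n-k)/2-1} \ .
\eeq
It satisfies $B(n+1,k)=B(n,k-1)+B(n,k+1)$ for $k\ge0$, with $B(n,-1)=0$. Together with (\ref{urec}), this gives by induction
\beq
\sum_k B(n,k)\,u_k=q^{n/2} \ .
\label{ballot}
\eeq

Fix a half-pattern. Its loose ends cut the axis into segments $0,1,\dots,k$, which are alternately shaded and unshaded. Put $\nu_i=1$ if segment $i$ is shaded and $\nu_i=0$ otherwise, so that $\nu_0+\nu_k=\nu$. The invariant states with this half-pattern are the following.
\begin{itemize}
\item[(i)] There is one state at level 0, in which all loose ends cross the axis.
\item[(ii)] There is one state at level 1 for each shaded segment, because the shaded segments correspond to the invariant blocks.
\item[(iii)] There is one state at level $d\ge2$ for each pair $0\le i<j\le k$ with $j-i=d$. The $d$ loose ends between segments $i$ and $j$ run to the inner boundary, and the others cross the axis. The number of marked blocks fixed by $\rho$ is $\nu_i+\nu_j$.
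\end{itemize}
Let $\omega(i,i)=(q-1)\nu_i$ and $\omega(i,i+1)=0$. For $j-i\ge2$, let $\omega(i,j)$ be the weight (\ref{weights}) of the state in (iii). We show that
\beq
1+\sum_{i\le i'\le j'\le j}\omega(i',j')=F(i,j) \ , \qquad F(i,j)\equiv q^{(\nu_i+\nu_j)/2}\,u_{j-i} \ .
\label{interval}
\eeq
For $j=i$ both sides are $q^{\nu_i}$, and for $j=i+1$ both are $q$. For $d=j-i\ge2$, inclusion-exclusion and induction on $d$ reduce (\ref{interval}) to
\beq
\omega(i,j)=F(i,j)-F(i+1,j)-F(i,j-1)+F(i+1,j-1) \ .
\eeq
By (\ref{urec}), the right side is
\beq
\begin{aligned}
q\,u_d-2\sqrt q\,u_{d-1}+u_{d-2}&=u_{d+2} && \text{if } \nu_i+\nu_j=2 \ ,\\
\sqrt q\,u_d-(q+1)u_{d-1}+\sqrt q\,u_{d-2}&=-u_{d-1} && \text{if } \nu_i+\nu_j=1 \ ,\\
u_d-2\sqrt q\,u_{d-1}+q\,u_{d-2}&=u_{d-4} && \text{if } \nu_i+\nu_j=0 \ .
\end{aligned}
\eeq
These are the weights (\ref{weights}), which proves (\ref{interval}).

The half-pattern therefore has total weight $F(0,k)=q^{\nu/2}u_k$. Summing with eq.~(\ref{ballot}) gives $q^{(n+\nu)/2}=\langle\rho\rangle$. This completes the proof of eq.~(\ref{identity}).

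\subsection{Properties of the coefficients}

The coefficients (\ref{coef}) are the only ones for which (\ref{identity}) holds. Indeed, there is a single unlabelled state at level $d=n$, so the reflections of $n$ points determine the level-$n$ coefficients from the lower ones.

For even $d\ge2$ the coefficients factorize:
\beq
b^{(d,+)}=\cos3\phi\,\frac{\sin d\phi}{\sin\phi} \ , \qquad b^{(d,-)}=(q-1)\cos d\phi \ .
\label{factor}
\eeq
Table \ref{btable} lists the first cases. Every zero of every coefficient lies in $0\le q<4$, at a rational value of $\phi/\pi$. This is not so on the torus, where the level-3 coefficient $(q-1)(q^2-5q+3)/3$ \cite{cs} has a zero above 4.

\begin{table}[htbp]
\caption{Klein bottle coefficients for $2\le d\le8$.}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline\hline
$d$ & $b^{(d,+)}$ & $b^{(d,-)}$\\ \hline
2 & $\frac12q(q-3)$ & $\frac12(q-1)(q-2)$\\
3 & $-(q-1)$ & \\
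4 & $\frac12q(q-2)(q-3)$ & $\frac12(q-1)(q^2-4q+2)$\\
5 & $-(q^2-3q+1)$ & \\
6 & $\frac12q(q-1)(q-3)^2$ & $\frac12(q-1)(q-2)(q^2-4q+1)$\\
7 & $-(q^3-5q^2+6q-1)$ & \\
8 & $\frac12q(q-2)(q-3)(q^2-4q+2)$ & $\frac12(q-1)(q^4-8q^3+20q^2-16q+2)$\\
\hline\hline
\end{tabular}
\end{center}
\label{btable}
\end{table}

The list (i)--(iii) also gives the trace of $R$ in every sector:
\beq
\begin{aligned}
K_{0,+}(\rho)&=\sum_kB(n,k) \ , & K_{1,+}(\rho)&=\sum_k\frac{k+\nu}{2}\,B(n,k) \ ,\\
K_{d,+}(\rho)&=\sum_{k\ge d}(k-d+1)B(n,k) \ , \quad & K_{d,-}(\rho)&=(\nu-1)\sum_{k\ge d}B(n,k) \ ,
\end{aligned}
\label{traceR}
\eeq
where $d\ge2$ in the second line.

\section{General Results for Strips of Arbitrary Width}

\subsection{Contributing eigenvalues}

An eigenvalue of the toroidal transfer matrix can appear on the Klein bottle only through a sector with twist $z=\pm1$. There is a second restriction, on its momentum. Let $S$ be the transverse shift $i\mapsto i+1$. The eigenvalue must occur in the subspace
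\beq
S=\pm1 \quad (sq) \ , \qquad S^2=\pm1 \quad (hc) \ , \qquad S=1 \quad (tri) \ .
\label{momenta}
\eeq
On these subspaces $R$ commutes with $T$. If an eigenvalue has algebraic multiplicities $n_+$ and $n_-$ in the parts with $R=+1$ and $R=-1$, then the sector $(d,z)$ gives it the coefficient
\beq
(n_+-n_-)\,b^{(d,z)} \ .
\eeq
This accounts for the sign changes and the vanishing coefficients observed in Ref.~\cite{cs}.

The reason is as follows. For the square lattice, $T$ commutes with $S$ and $R$, while $RSR=S^{-1}$. Thus $R$ exchanges the eigenspaces of $S$ in pairs, except for $S=\pm1$, and the exchanged spaces give no trace. For the honeycomb lattice the same argument applies to $S^2$.

For the triangular lattice, the reflection turns the edge from $i$ to $i+1$ into an edge from $i$ to $i-1$. Hence
\beq
RTR=S^{-1}T \ .
\label{RTR}
\eeq
The resulting symmetry at $S=1$ was noticed in Ref.~\cite{jss}. At $S=-1$ the operators $R$ and $T$ anticommute. There $\Tr(RT^m)=\Tr(TRT^{m-1})=-\Tr(RT^m)$ for $m\ge1$, so this subspace does not contribute.

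\subsection{Determinants for the triangular lattice}

The determinant formulas of Ref.~\cite{cs} do not cover the triangular lattice. We find that for even $L$, and for all $q$ and $v$,
\beq
\dim\ker T_{1,+}\ge\frac12\binom{L}{L/2} \ , \qquad
\dim\ker T_{d,-}\ge\binom{L}{(L-d)/2} \quad (d=2,4,\dots,L) \ .
\label{kernel}
\eeq
The determinant therefore vanishes identically at level 1 and at every even level $2\le d\le L$.

To prove this, note that on the subspace $S=-1$, eq.~(\ref{RTR}) shows that $T$ exchanges the two eigenspaces of $R$. The dimension of its kernel is at least the difference of their dimensions, which is $|\Tr R|$ on this subspace. The projector onto $S=-1$ is $L^{-1}\sum_{j=0}^{L-1}(-S)^j$, and the reflections $S^j\rho$ are alternately of type $\rho_v$ and $\rho_e$. Hence
\beq
\big|\Tr_{S=-1}R\big|=\tfrac12\,\big|K_{d,z}(\rho_v)-K_{d,z}(\rho_e)\big| \ .
\eeq
Now use eq.~(\ref{traceR}) and the telescoping sum $\sum_{k\ge d}B(L,k)=\binom{L}{(L-d)/2}$ for even $d$.

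\subsection{Eigenvalues for $d=L$ and $d=L-1$}

At level $L$ all $D_i$ and $J_i$ act as zero, so that $T_{sq}=v^L$ and $T_{hc}=v^{2L}$ \cite{cs}. By (\ref{weights}), the Klein bottle coefficient of this eigenvalue is
\beq
b_{\rm top}=-u_{L-1} \quad (L\ge3 \text{ odd}) \ , \qquad
b_{\rm top}=u_{L+2} \quad (\rho_v) \ , \qquad b_{\rm top}=u_{L-4} \quad (\rho_e) \ .
\label{btop}
\eeq

For $L\ge3$, the eigenvalues of the square lattice at level $L-1$ are $v^L\mu$, where
\beq
\mu^2-(x+y+2+2\cos\theta)\,\mu+xy=0 \ , \qquad \theta\in\frac{2\pi}{L(L-1)}\,\Z \ .
\label{quadratic}
\eeq
At $\theta=\pi$ the roots are $x$ and $y$. For the honeycomb lattice with $L\ge4$, $v^{2L}x^2$ is an eigenvalue at this level. The presence of $x$ and $x^2$ at all widths was conjectured in Ref.~\cite{cs}, where $y$ was found for $L=3,4$.

These results are obtained as follows. A state at level $L-1$ has either one unmarked vertex or one marked block of two adjacent vertices. Let $\alpha_0$ be a labelled state whose unmarked vertex is 0, and define $\gamma_j=J_j\alpha_j$ and $\alpha_{j+1}=D_{j+1}\gamma_j$. Taking the unmarked vertex once around the strip rotates the labels by one step. Thus $j$ runs over $\Z_{L(L-1)}$, and the $\alpha_j$ and $\gamma_j$ form a basis. The only nonzero actions are
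\beq
\begin{aligned}
D_j\alpha_j&=q\alpha_j \ , \quad & D_j\gamma_j&=\alpha_j \ , \quad & D_{j+1}\gamma_j&=\alpha_{j+1} \ ,\\
J_j\gamma_j&=\gamma_j \ , & J_j\alpha_j&=\gamma_j \ , & J_j\alpha_{j+1}&=\gamma_j \ ,
\end{aligned}
\eeq
with the subscripts of $D$ and $J$ read modulo $L$. Products of two different $D_i$, or of two different $J_i$, vanish. In the basis $\alpha(\theta)=\sum_je^{ij\theta}\alpha_j$, $\gamma(\theta)=\sum_je^{ij\theta}\gamma_j$, we therefore have
\beq
T_{sq}=v^L\begin{pmatrix}x&(1+e^{-i\theta})/v\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\v(1+e^{i\theta})&y\end{pmatrix} \ .
\eeq
This gives (\ref{quadratic}). The vector $\alpha(\pi)$ is annihilated by each $J_i$ separately, and $V\alpha(\pi)=v^Lx\,\alpha(\pi)$. This gives the honeycomb eigenvalue.

The reflection acts by $R\alpha_j=\alpha_{e-j}$ and $R\gamma_j=\gamma_{e-1-j}$ for some integer $e$, so only $\theta=0$ and $\theta=\pi$ contribute on the Klein bottle. Their twists are $1$ and $(-1)^L$, respectively. Put $\epsilon=(-1)^e$. For even $L$ we have $e\equiv\rho(0)\pmod L$, so $\epsilon=1$ for $\rho_v$ and $\epsilon=-1$ for $\rho_e$. For odd $L$, take $\rho(0)=0$. Then $\rho$ fixes no marked block of $\alpha_0$, so $e$ is an odd multiple of $L$ and $\epsilon=-1$. The two highest levels of the square-lattice strip thus contribute
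\beq
v^{mL}\Big[\,b^{(L-1,+)}(\mu_+^m+\mu_-^m)+\epsilon\,b^{(L-1,(-1)^L)}(x^m-y^m)+b_{\rm top}\Big] \ ,
\label{toplevels}
\eeq
where $\mu_\pm$ are the roots of $\mu^2-(x+y+4)\mu+xy$.

\section{Some Illustrative Calculations}
\label{examples}

\subsection{Triangular lattice, $L=2$ and $L=3$}

For $L=2$, eq.~(\ref{kernel}) requires a zero eigenvalue at level 1 and another at level 2. Both were found in Ref.~\cite{cs}.

For $L=3$, the subspaces with $S=1$ in the sectors $(0,+)$, $(1,+)$, $(2,+)$, $(2,-)$ and $(3,+)$ have dimensions 3, 4, 2, 2 and 1. Their coefficients are $1$, $q-1$, $q(q-3)/2$, $\pm(q-1)(q-2)/2$ and $-(q-1)$. These are the twelve terms of the Klein bottle partition function in Ref.~\cite{cs}.

\subsection{Honeycomb lattice, $L=4$}

Here $\rho=\rho_e$, so the eigenvalue $v^8$ has coefficient $u_0=1$. The eigenvalue $v^8x^2$ has $R=-1$ and coefficient $-b^{(3,+)}=q-1$. At $v=-1$ these are $\lambda_{ht4,54}$ and $\lambda_{ht4,45}$ of Ref.~\cite{cs}, and the coefficients agree.

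\subsection{Square lattice, $L=5$}

At $v=-1$, eq.~(\ref{toplevels}) shows that levels 4 and 5 contribute
\beq
\tfrac12q(q-2)(q-3)(q-5)^m-\tfrac12(q-1)(q^2-4q+2)(q-1)^m-(q^2-3q+1)(-1)^m
\eeq
to the chromatic polynomial. As a check on the new coefficients, $B(5,k)=5,4,1$ for $k=1,3,5$, and eq.~(\ref{traceR}) gives
\beq
10+16(q-1)+12\,b^{(2,+)}+7\,b^{(3,+)}+2\,b^{(4,+)}+b^{(5,+)}=q^3=\langle\rho\rangle \ .
\eeq

\section{Critical Partition Function and Klein Bottle Entropy}
\label{critical}

We now take the square lattice at its critical point $v=\sqrt q$, with $0<q<4$, and let $L_x,L_y\to\infty$ at fixed $\tau=2L_x/L_y$. We write $\mathcal Z$ for the partition function with the bulk factor removed. With $\beta$ as in (\ref{gq}), define
\beq
c=1-6\Big(\beta-\frac1\beta\Big)^2 \ , \qquad Q=e^{-2\pi\tau} \ , \qquad f(\xi)=Q^{\xi^2/4} \ ,
\eeq
and $\eta(Q)=Q^{1/24}\prod_{n\ge1}(1-Q^n)$. Under the assumptions stated below, we find
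\beq
\eta(Q)\,\mathcal Z=\sum_{s\in\Z}f\Big(\beta+\frac s\beta\Big)
+\frac{q-1}{2}\sum_{s\in\Z}f\Big(\frac{s+1/2}{\beta}\Big)
+\sum_{d\ge1}A_d\sum_{s\in\Z}f\Big(\beta d+\frac{|s|}{\beta}\Big) \ ,
\label{zcft}
\eeq
where $A_1=-1$ and $A_d=b^{(d,+)}$ for $d\ge2$. Equivalently,
\beq
A_d=\big[\cos3\phi-1+(-1)^d(\cos3\phi+1)\big]\frac{\sin d\phi}{2\sin\phi} \ .
\label{Ad}
\eeq
This is the Klein bottle counterpart of the torus formula of Di Francesco, Saleur and Zuber \cite{dsz}. Because of the $|s|$, it involves partial theta functions.

\subsection{Reflection traces}

Let $\mathcal V_{d,s}$ be the Virasoro Verma module of weight $P_{d,s}^2+(c-1)/24$, where $P_{d,s}=(\beta d-s/\beta)/2$. We make two assumptions, which are standard but are not proved here for the lattice model.

(A) The traces in (\ref{main}) converge, continuously in $q$, to traces of $R\,e^{-\pi\tau(L_0+\bar L_0-c/12)}$, and the limit can be taken term by term. For irrational $\beta^2$ the spaces are those identified in Refs.~\cite{dsz,gz,nr,glhjs,jrs}, namely:
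\begin{itemize}
\item Level 0 contains the diagonal degenerate fields $\Phi_{1,s}$ with $s\ge1$. The energy operator is $\Phi_{1,2}$.
\item Level 1 contains $\mathcal V_{0,s}\otimes\mathcal V_{0,s}$ for $s=\frac12,\frac32,\dots$.
\item Level $d\ge2$ with $z=-1$ contains $\mathcal V_{d,s}\otimes\mathcal V_{d,-s}$ for $s\in\Z+\frac12$.
\item Level $d\ge2$ with $z=1$ contains $\mathcal V_{d,0}\otimes\mathcal V_{d,0}$ and one logarithmic module for each integer $s\ge1$.
\end{itemize}
The logarithmic module has submodules $\mathcal V_{d,s}\otimes\mathcal V_{d,-s}$ and $\mathcal V_{d,-s}\otimes\mathcal V_{d,s}$. Their intersection, and the quotient by their sum, are both isomorphic to $\mathcal V_{d,-s}\otimes\mathcal V_{d,-s}$. The nilpotent part of $L_0+\bar L_0$ maps the generator of the module to the generator of the intersection. The generator of the module occurs in the operator product of $\Phi_{1,s+1}$ with the primary field of $\mathcal V_{d,0}\otimes\mathcal V_{d,0}$ \cite{nr}.

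(B) The reflection becomes a symmetry of the operator products that exchanges the two Virasoro algebras.

By (B), modules that are exchanged by $R$ give no trace, so $K_{d,-}\to0$. A diagonal Verma module of momentum $P$ gives $\pm Q^{P^2}/\eta(Q)$, the sign being the parity of its primary field. In a logarithmic module the intersection and the quotient each give such a term, and the remaining two pieces are exchanged. The two terms have the same sign because $R$ commutes with $L_0+\bar L_0$.

All of these signs are positive. The matrix $T_{d,+}$ has non-negative entries, so its largest eigenvalue has a non-negative eigenvector. Since $R$ permutes the basis, this vector can be symmetrized, and the lowest field of each level is even. The energy operator is even, and hence so are the $\Phi_{1,s}$ that it generates. Every other diagonal field above is a spinless term in the product of some $\Phi_{1,s}$ with the lowest field of its level, so it is also even.

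Subtracting the null vectors at level 0, we obtain
\beq
\begin{aligned}
\eta K_{0,+}&\to\sum_{s\ge1}\big[f(\beta-s/\beta)-f(\beta+s/\beta)\big] \ , \qquad
\eta K_{1,+}\to\sum_{s\ge0}f\big((s+\tfrac12)/\beta\big) \ ,\\
\eta K_{d,+}&\to f(\beta d)+2\sum_{s\ge1}f(\beta d+s/\beta) \qquad (d\ge2) \ .
\end{aligned}
\eeq
The level-0 expression equals the first sum in (\ref{zcft}) plus the $d=1$ term of the last sum. Inserting these traces in (\ref{main}) gives (\ref{zcft}). The rest of this section consists of exact statements about that series.

\subsection{Integer values of $q$}

For $q=1,2,3$ we have $\phi=\pi/(p+1)$ with $p=2,3,5$. Then $\eta\mathcal Z=\sum_{n\ge1}N(n)\,Q^{n^2/4p(p+1)}$, and the last sum in (\ref{zcft}) contributes $A_d$ to $N(n)$ for each solution of $pd+(p+1)|s|=n$.

The coefficient $N(n)$ has period $2p(p+1)$. This is clear for the first two sums. In the last sum, adding $2p(p+1)$ to $n$ raises $|s|$ by $2p$ in each solution and adds two new values of $|s|$ that differ by $p$. Their contributions cancel because $A_{d+p+1}=-A_d$. If $s=0$ occurs, the change is instead proportional to $1-2+1=0$. Evaluating one period gives Table \ref{ntable}.

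\begin{table}[htbp]
\caption{The residues $\pm n$ for which $N(n)\ne0$.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
$q$ & period & $N=1$ & $N=-1$ & $N=2$ & $N=-2$\\ \hline
1 & 12 & 1 & 5 & & \\
2 & 24 & 1, 2, 5 & 7, 10, 11 & & \\
3 & 60 & 1, 7, 13, 19 & 11, 17, 23, 29 & 3, 9 & 21, 27\\
\hline\hline
\end{tabular}
\end{center}
\label{ntable}
\end{table}

By Euler's pentagonal number theorem and the formulas for the minimal-model characters $\chi_h(Q)$, the table says that
\beq
\mathcal Z=\begin{cases}
1 & q=1 \ ,\\
\chi_0+\chi_{1/2}+\chi_{1/16} & q=2 \ ,\\
\chi_0+\chi_3+\chi_{2/5}+\chi_{7/5}+2\chi_{1/15}+2\chi_{2/3} & q=3 \ .
\end{cases}
\eeq
The first value is required by $Z(G,1,v)=(1+v)^{|E|}$. The other two are the Klein bottle partition functions of the Ising and three-state Potts conformal field theories \cite{cp,tu,tang}. The agreement holds to all orders in $Q$.

\subsection{Klein bottle entropy}

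The number $g$ is the limit, for $L_y\gg L_x$, of the ratio of the Klein bottle partition function to that of a torus with sides $2L_x$ and $L_y/2$ \cite{tu}. The latter behaves as $e^{\pi c/12\tau}$. We show that the series (\ref{zcft}) satisfies
\beq
\mathcal Z\sim g(q)\,e^{\pi c/12\tau} \qquad \text{as } \tau\to0 \ ,
\label{asymptotic}
\eeq
with $g(q)$ given by (\ref{gq}).

Write $f(\xi)=\int h(k)e^{ik\xi}dk$, where $h(k)=(2\pi^2\tau)^{-1/2}e^{-k^2/2\pi\tau}$, and move the contour to $\mathrm{Im}\,k=\delta>0$. The sums over $s$ and $d$ in the last term of (\ref{zcft}) then converge absolutely. They give $\sum_se^{ik|s|/\beta}=i\cot(k/2\beta)$ and, by (\ref{Ad}),
\beq
M(k)\equiv\sum_{d\ge1}A_de^{ik\beta d}
=\frac{\cos3\phi-1}{4(\cos k\beta-\cos\phi)}-\frac{\cos3\phi+1}{4(\cos k\beta+\cos\phi)} \ .
\eeq
The integrand $ih(k)\cot(k/2\beta)M(k)$ is odd. The integral is therefore half the difference of the integrals above and below the real axis, which is
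\beq
\pi\sum_{k\ \text{real}}\mathrm{Res}\,\Big[h(k)\cot\frac{k}{2\beta}\,M(k)\Big] \ .
\label{residues}
\eeq

The pole at $k=0$ gives $2\pi\beta h(0)M(0)$, with $M(0)=-(q+1)/2$. By Poisson summation, the first two sums in (\ref{zcft}) give $2\pi\beta h(0)[1+(q-1)/2]$, together with terms at $|k|\ge2\pi\beta$. The contributions at $k=0$ cancel exactly.

The next poles are at $k=\pm\phi/\beta$. The residue of $M$ at $\phi/\beta$ is $\sin^2(3\phi/2)/(2\beta\sin\phi)$, so together they give
\beq
\tau^{-1/2}\,g(q)\,e^{-\phi^2/2\pi\beta^2\tau} \ .
\label{leading}
\eeq
All other poles have $|k|\ge\pi\beta>\phi/\beta$. Choose $k_0$ between $\phi/\beta$ and $\pi\beta$, and choose $\delta$ with $k_0^2-\delta^2>\phi^2/\beta^2$. The other poles are enclosed by the boundary of the region $|\mathrm{Re}\,k|\ge k_0$, $|\mathrm{Im}\,k|\le\delta$, and on this boundary $\cot(k/2\beta)M(k)$ is bounded. Their total contribution is thus exponentially smaller than (\ref{leading}). Since $\eta(Q)\sim\tau^{-1/2}e^{-\pi/12\tau}$ and $\phi^2/2\pi\beta^2=\pi(1-c)/12$, eq.~(\ref{asymptotic}) follows.

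At $q=4$ we have $A_d=(-1)^dd$, and the series reduces to
\beq
\eta\mathcal Z=\sum_{n\in\Z}Q^{n^2}+\sum_{n\ge0}Q^{(2n+1)^2/4}+3\sum_{n\ge0}Q^{(2n+1)^2/16} \ .
\eeq
This gives $g=9/2\sqrt2$, which is also the limit of (\ref{gq}) as $\phi\to0$. Altogether,
\beq
g(1)=1 \ , \qquad g(2)=1+\frac1{\sqrt2} \ , \qquad g(3)=\sqrt{3+\frac6{\sqrt5}} \ , \qquad g(4)=\frac{9}{2\sqrt2} \ ,
\eeq
in agreement with the known values \cite{tu,tang,wy}.

There is also a check at non-integer $q$. For irrational $\beta^2$, the poles of $M$ at $k=\pm2\pi P_{1,s}$, $s\in\Z$, contribute $\Gamma_s\tilde Q^{P_{1,s}^2}/\eta(\tilde Q)$ to $\mathcal Z$, where $\tilde Q=e^{-2\pi/\tau}$ and
\beq
\Gamma_s=\frac{\cos3\phi+(-1)^s}{2\sqrt2\,\beta\sin\phi}\,\tan\frac{\pi s}{2\beta^2} \ .
\eeq
Since $\Gamma_{-s}=-\Gamma_s$, these terms combine into the characters of the degenerate fields $\Phi_{1,s}$, with the null vectors removed. This is the form required of states propagating between two crosscaps, and it was not imposed in the derivation.

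\section{Summary}

We have proved a decomposition of the Potts model partition function on Klein bottle strips of every width, with all coefficients given in closed form and for arbitrary couplings. It identifies the symmetry sectors of the toroidal transfer matrix that survive on the Klein bottle. We have also shown that the triangular-lattice transfer matrices of even width have zero eigenvalues, and have obtained the complete level-$(L-1)$ spectrum of the square lattice. With the standard conformal assumptions, the decomposition gives the universal partition function (\ref{zcft}) and the Klein bottle entropy (\ref{gq}) along the whole critical line $0<q\le4$. A proof that the lattice model converges to (\ref{zcft}) for general $q$ is not given here.

\begin{thebibliography}{99}

\bibitem{potts} R. B. Potts, Proc. Camb. Phil. Soc. {\bf 48} (1952) 106.

\bibitem{wu} F. Y. Wu, Rev. Mod. Phys. {\bf 54} (1982) 235.

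\bibitem{fk} C. M. Fortuin and P. W. Kasteleyn, Physica {\bf 57} (1972) 536.

\bibitem{saleur} H. Saleur, Commun. Math. Phys. {\bf 132} (1990) 657.

\bibitem{cf} S.-C. Chang and R. Shrock, Physica A {\bf 296} (2001) 131.

\bibitem{cs} S.-C. Chang and R. Shrock, ``Transfer matrices for the partition function of the Potts model on toroidal lattice strips'', cond-mat/0506274.

\bibitem{rj} J.-F. Richard and J. L. Jacobsen, Nucl. Phys. B {\bf 769} (2007) 256, math-ph/0608055.

\bibitem{rs} N. Read and H. Saleur, Nucl. Phys. B {\bf 613} (2001) 409.

\bibitem{dsz} P. Di Francesco, H. Saleur, and J.-B. Zuber, J. Stat. Phys. {\bf 49} (1987) 57.

\bibitem{jrs} J. L. Jacobsen, S. Ribault, and H. Saleur, SciPost Phys. {\bf 14} (2023) 092, arXiv:2208.14298.

\bibitem{tk} N. L. Biggs and R. Shrock, J. Phys. A {\bf 32} (1999) L489.

\bibitem{tor4} S.-C. Chang and R. Shrock, Physica A {\bf 292} (2001) 307.

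\bibitem{s3a} S.-C. Chang and R. Shrock, Physica A {\bf 296} (2001) 234.

\bibitem{luwu} W. T. Lu and F. Y. Wu, Phys. Rev. E {\bf 63} (2001) 026107.

\bibitem{cp} C. H. O. Chui and P. A. Pearce, ``Finitized conformal spectra of the Ising model on the Klein bottle and M\"obius strip'', hep-th/0105233.

\bibitem{tu} H.-H. Tu, Phys. Rev. Lett. {\bf 119} (2017) 261603, arXiv:1707.05812.

\bibitem{tang} W. Tang {\it et al.}, ``Universal boundary entropies in conformal field theory: a quantum Monte Carlo study'', arXiv:1708.04022.

\bibitem{wy} Z.-H. Wang and L.-P. Yang, ``Klein bottle ratio of two-dimensional ferromagnetic Potts models'', arXiv:2604.00870.

\bibitem{gl} J. J. Graham and G. I. Lehrer, Enseign. Math. {\bf 44} (1998) 173.

\bibitem{halverson} T. Halverson, J. Algebra {\bf 238} (2001) 502.

\bibitem{jss} J. L. Jacobsen, J. Salas, and A. D. Sokal, J. Stat. Phys. {\bf 112} (2003) 921.

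\bibitem{gz} V. Gorbenko and B. Zan, JHEP {\bf 10} (2020) 099, arXiv:2005.07708.

\bibitem{nr} R. Nivesvivat and S. Ribault, SciPost Phys. {\bf 10} (2021) 021, arXiv:2007.04190.

\bibitem{glhjs} L. Grans-Samuelsson, L. Liu, Y. He, J. L. Jacobsen, and H. Saleur, JHEP {\bf 10} (2020) 109, arXiv:2007.11539.

\end{thebibliography}
\end{document}
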